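\documentclass[11pt, leqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\gexp}{g_{\exp}}
\newcommand{\tg}{\tilde g}
\newcommand{\hg}{\hat g}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\title[Ricci flow from edge singularities by the maximum principle]{Ricci flow from edge type conical singularities by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lavoyer's theorem on the Ricci flow out of a compact space which is modelled, along a closed curve, on the product of a nonnegatively curved cone and a line. The flow has curvature at most $C/t$, and its tangent flow along the curve is the product of Deruelle's expander and a line. The key estimate is one application of the scalar maximum principle on a closed manifold, with the explicit barrier $1+f^{-1/2}+Ae^{-f}$, where $f$ is the soliton potential. We use no earlier stability theorem, no heat kernel estimates and no pseudolocality.
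\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Every smooth metric on a closed manifold is the initial value of a Ricci flow
\begin{align*}
\dt g(t)=-2\Ric(g(t))
\end{align*}
\cite{Ha82}, but the guaranteed lifespan shrinks to zero as the initial curvature grows. To start from a singular space one needs estimates which do not depend on that curvature. For metrics uniformly close to a smooth one, such estimates are due to Simon \cite{Si} and Koch--Lamm \cite{KL}. A cone which is far from flat has to be compared with an expanding soliton instead. Deruelle \cite{De16} constructed expanders out of cones with nonnegative curvature operator, and Deruelle--Lamm \cite{DL} proved that they are stable. By localising this stability, Gianniotis--Schulze \cite{GS} obtained Ricci flows out of isolated conical singularities. Lavoyer \cite{La} then treated singularities along a closed curve.

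The stability theory has since been extended to more general background flows by Chan--Lai--Lee \cite{CLL25} and Chan--Lavoyer--Lee \cite{CLL26}. Like \cite{DL}, these works combine Gaussian bounds for a heat kernel with space-time integral estimates. Our purpose is to show that, for Lavoyer's theorem, a pointwise comparison with an explicit function is enough.

\textbf{Main statement.} Throughout, $X=\mathbb S^{n-1}$ carries a metric $g_X$ whose curvature operator satisfies $\Rm(g_X)\geq 1$ and $\Rm(g_X)\not\equiv 1$. In particular $n\geq3$. We write $C(X)$ for the cone over $X$, with vertex $q_0$ and metric $g_c=dr^2+r^2g_X$. The regular part of $C(X)\times\R$ is
\[
Y=(0,\infty)\times X\times\R,\qquad G=g_c+dl^2,
\]
and we put $B_\rho=\{r^2+l^2<\rho^2\}\subset Y$.

\begin{defn}\label{space}
Let $(Z,d_Z)$ be a compact metric space and $\Gamma\subset Z$ a closed embedded curve, such that $Z$ is the metric completion of a smooth Riemannian manifold $(Z\setminus\Gamma,g_Z)$. We say that $Z$ has \emph{edge type conical singularities along $\Gamma$, modelled on $C(X)\times\R$,} if there are $r_0>0$ and a function $\kappa$, with $\kappa(\rho)\to0$ as $\rho\to 0$, such that the following holds. For each $p\in\Gamma$ there is a diffeomorphism $\phi_p$ from $B_{r_0}$ onto an open subset of $Z\setminus\Gamma$ which tends to $p$ at the origin and satisfies
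\begin{align}\label{edge}
\sum_{j=0}^4 r^j\big|(\nabla^G)^j(\phi_p^*g_Z-G)\big|_G\leq\kappa(\rho)\quad\text{on }B_\rho,\qquad 0<\rho<r_0 .
\end{align}
\end{defn}

\begin{rem}
This is \cite[Definition 1.2]{La}, without a normalisation of lengths that we do not need. There the radius of the ball and the radial coordinate are both called $r$. Since $r\le\rho$ on $B_\rho$, either reading of the weight implies \eqref{edge}.
\end{rem}

Let $(N,g_N)$ be the unique expander with positive curvature operator asymptotic to $C(X)$, let $g_N(t)$ be its Ricci flow, and set $\gexp(t)=g_N(t)+dl^2$ on $N\times\R$. We also write $q_0$ for the critical point of the potential of $N$.

\begin{thm}[{\cite[Theorem 1.3]{La}}]\label{main}
Let $Z$ be as in Definition \ref{space}. There are a closed smooth manifold $M$, a Ricci flow $g(t)$, $t\in(0,T]$, on $M$ and a constant $C_M$ with these properties.
\begin{enumerate}
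\item As $t\searrow0$, $(M,d_{g(t)})$ converges to $(Z,d_Z)$ in the Gromov--Hausdorff sense.
\item There is a diffeomorphism $\Psi$ from $Z\setminus\Gamma$ onto an open subset of $M$ such that $\Psi^*g(t)\to g_Z$ in $C^\infty_{loc}(Z\setminus\Gamma)$ as $t\searrow0$.
\item $|\Rm(g(t))|\leq C_M/t$ on $M\times(0,T]$.
\item If $t_k\searrow0$ and $p_k\in M\setminus\operatorname{Im}\Psi$, then
\[
\big(M,t_k^{-1}g(t_kt),p_k\big)_{t\in(0,T/t_k]}\longrightarrow\big(N\times\R,\gexp(t),(q_0,0)\big)_{t\in(0,\infty)}
\]
in the smooth pointed Cheeger--Gromov sense.
\end{enumerate}
\end{thm}

The proof runs as follows. We glue the whole flow $\gexp(t)$ into $g_Z$. This gives an approximate Ricci flow $\tg(t)$ on one closed manifold, which we use as the background for the Ricci--DeTurck flow. If the background has nonnegative sectional curvature, the norm of a small perturbation is, to leading order, a subsolution of $\dt-\Delta-R$. On the expander, $1+f^{-1/2}+Ae^{-f}$ gives a strict supersolution which lies between two positive constants. The strictness pays for both the nonlinear terms and the gluing error, on the whole manifold at once. The result is a solution of the form $(1+o(1))\tg(t)$ as $t\searrow0$, from which we read off (1)--(4).

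Compared with \cite{La}, this removes the Koch--Lamm spaces, the heat kernel bounds, the localisation of stability, the iteration over overlapping regions, pseudolocality, the harmonic map heat flow and backward uniqueness. Apart from known facts about the expander, we use only textbook tools such as local Schauder estimates and Hamilton's compactness theorem.

Several ingredients come from earlier work. Gluing in an expander is the idea of \cite{GS}. The inequality $2\langle\Rm(h),h\rangle\le R|h|^2$ is in \cite{DL}, and differential inequalities for $|h|$ with potential $R$ are in \cite{CLL25,CLL26}. The identity we use for $e^{-f}$ underlies the spectral bound in \cite{De15}, and powers of $f$ serve as weights in \cite{De16}. Maximum principle arguments for Ricci--DeTurck perturbations appear in \cite{Shi,Si,SSS,BK}, and for K\"ahler solitons in \cite{CS,Ch}. What we add is the barrier, and the observation that it controls the nonlinear problem on a glued background.

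\textbf{Outline.} Section \ref{prelim} collects standard facts. Section \ref{stability} contains the maximum principle argument and the barrier. Section \ref{tube} assembles the charts $\phi_p$ into a single, possibly twisted, tube around $\Gamma$. The construction in \cite{La} works with one parametrisation of this kind, and a reader who assumes it may skip that section. Theorem \ref{main} is proved in Section \ref{solution}.

\section{Preliminaries}\label{prelim}

\subsection{The expander}\label{expander}
An expander is a complete manifold $(N,g_N)$ with a function $f$ such that $\nabla^2f=\Ric+\frac12g_N$. The function $|\nabla f|^2+R-f$ is then constant, and we normalise $f$ by
\begin{align}\label{soliton}
f=|\nabla f|^2+R+\tfrac n2=|\nabla f|^2+\Delta f .
\end{align}

\begin{thm}[Deruelle {\cite[Theorems 1.3 and 1.5]{De16}}]\label{deruelle}
For each metric $\gamma$ on $X$ with $\Rm(\gamma)\geq1$ there is an expander with $\Rm\geq0$ which is smoothly asymptotic to the cone over $(X,\gamma)$, and it is unique up to isometry. If such metrics $\gamma_i$ converge smoothly to $\gamma$, then their expanders, with their potentials and based at their critical points, subconverge smoothly to the expander of $\gamma$.
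\end{thm}

If $\Rm(\gamma)\not\equiv1$, then $\Rm(g_N)>0$ and $f$ is determined by $g_N$ \cite[Lemma 2.2]{GS}. The second sentence of the theorem is used only in Lemma \ref{symmetry}.

Take $\gamma=g_X$. The potential is strictly convex, has one critical point $q_0$ and grows quadratically, and the conical asymptotics give $|\nabla^j\Rm|\le C_jf^{-1-j/2}$. Let $\varphi_t$ be generated by $-t^{-1}\nabla f$, with $\varphi_1=\mathrm{id}$, and put
\[
g_N(t)=t\varphi_t^*g_N,\qquad w=t\,f\circ\varphi_t .
\]
By \eqref{soliton} and scaling we have, with respect to $g_N(t)$,
\begin{align}\label{wid}
\dt w=tR+\tfrac n2,\qquad |\nabla w|^2=w-t\,\dt w,\qquad \nabla^2w=t\Ric+\tfrac12g_N(t),
\end{align}
and $|\nabla^j\Rm|\le C_jw^{-1-j/2}$. In particular $\frac n2\le\dt w\le C$, so $w$ has a limit as $t\searrow 0$, which we call $r^2/4$. Thus
\begin{align}\label{wbounds}
\tfrac14r^2+\tfrac n2t\le w\le\tfrac14r^2+Ct,\qquad |\nabla w|^2\le w,\qquad|\nabla^2w|\le C,\qquad|\Rm|\le C/w .
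\end{align}

Away from $q_0$ we have $w/t\to\infty$ as $t\searrow0$, and hence $r>0$. So $g_N(t)$ and $w$ extend smoothly to $t=0$ on $N\setminus\{q_0\}$. At $t=0$, \eqref{wid} says that the metric is a cone with radial function $r$, and this cone is the blow-down of $N$. We may therefore identify $N$ with $C(X)$ so that $g_N(0)=g_c$ and $\varphi_t(r,x)=(r/\sqrt t,x)$; see also \cite[Section 3]{CDS}. The identification is unique up to isometries of $X$. Integrating the Ricci flow equation gives
\begin{align}\label{tocone}
g_N(t)\le g_c,\qquad\text{and on }\{r\geq\sqrt t\}:\quad g_c\le Cg_N(t),\quad r^j\big|(\nabla^{g_c})^j(g_N(t)-g_c)\big|\le C_j\frac t{r^2}.
\end{align}

\subsection{The Ricci--DeTurck flow}
Let $\tg(t)$ be any smooth family of metrics. The Ricci--DeTurck flow with background $\tg$ is
\begin{align}\label{RDT}
\dt\hg=-2\Ric(\hg)+\mathcal L_W\hg,\qquad W^k=\hg^{ij}\big(\Gamma^k_{ij}(\hg)-\Gamma^k_{ij}(\tg)\big).
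\end{align}
Write $h=\hg-\tg$, and let norms, derivatives and curvatures refer to $\tg(t)$. By \cite[Lemma 2.1]{Shi}, \eqref{RDT} is the strictly parabolic system
\begin{align}\label{shi}
\dt\hg_{ij}=\hg^{ab}\nabla_a\nabla_bh_{ij}-\hg^{ab}\tg^{pq}\big(\hg_{ip}R_{jaqb}+\hg_{jp}R_{iaqb}\big)+\hg^{-1}*\hg^{-1}*\nabla h*\nabla h .
\end{align}
We need its usual local regularity (compare \cite{Shi,Si}). Below, $C^\beta$ is the parabolic H\"older norm of order $\beta$, and $D_\rho$ is a closed Euclidean ball.

\begin{lem}\label{regularity}
There are dimensional constants $\eps_0,C>0$ with the following property. Let $\hg$ be a smooth solution of \eqref{RDT} on $D_1\times[0,a]$, $a\le1$, with $\|\tg-g_{\mathrm{eucl}}\|_{C^{5/2}}\le\eps_0$ and $|h|\le\eps_0$. Then $\|h\|_{C^{5/2}}\le C$ on $D_{1/2}\times[\frac12,a]$, and on $D_{1/2}\times[0,a]$ if $h(0)=0$. On slightly smaller cylinders, all higher derivatives of $h$ are bounded in terms of those of $\tg$.
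\end{lem}

\begin{proof}
In coordinates, \eqref{shi} reads $(\dt-\Delta_{\mathrm{eucl}})h=(\hg^{ab}-\delta^{ab})\partial_a\partial_bh+Q$. Here $Q$ is a quadratic polynomial in $\partial h$ whose coefficients are smooth in $h$ and bounded in $C^{1/2}$ in $(x,t)$. Let $\|\cdot\|_\beta$ be the H\"older norms weighted by the distance to the parabolic boundary, or to the lateral boundary if $h(0)=0$. Interpolation gives $\|h\|_\beta\le C\eps_0^{1-2\beta/5}\|h\|_{5/2}^{2\beta/5}$. In the Schauder estimate for the heat equation, the terms of total order $5/2$ are therefore at most $C\eps_0\|h\|_{5/2}$, and the others are sublinear in $\|h\|_{5/2}$. Both kinds can be absorbed. Higher derivatives follow from linear theory.
\end{proof}

Any smooth family $\tg$ satisfies the hypothesis in suitable local coordinates, after a large enough parabolic rescaling.

\section{Stability under Ricci flow}\label{stability}

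\subsection{The comparison argument}
The following theorem says that an approximate Ricci flow which carries a suitable barrier is close to a true solution.

\begin{thm}\label{comparison}
Let $\tg(t)$, $t\in(0,T_0]$, be a smooth family of metrics on a closed manifold $M$, and set $E=\dt\tg+2\Ric(\tg)$. Suppose there are smooth positive functions $u,\mu$ on $M\times(0,T_0]$, a constant $B$ and a function $\delta$ with $\delta(t)\to0$ as $t\searrow0$, such that
\begin{enumerate}
\item[(a)] $1\le u\le B$ and $(\dt-\Delta-R)u\geq\mu/B$,
\item[(b)] $|\Rm|+|\nabla u|^2+|\nabla^2u|\le B\mu$,
\item[(c)] $\sec\geq-\delta\mu$ and $|E|\le\delta\mu$.
\end{enumerate}
Then for every small $\eps>0$ there is $T_\eps>0$ such that, for all $s\in(0,T_\eps)$, the solution of \eqref{RDT} with $\hg(s)=\tg(s)$ exists on $[s,T_\eps]$ and satisfies $|\hg-\tg|<\eps u$ there.
\end{thm}

\begin{proof}
Constants $C$ depend only on $B$ and the dimension. Let $\mathcal D=\hg^{ab}\nabla_a\nabla_b$. At a point where $|h|\le\frac12$, take an orthonormal basis of eigenvectors of $h$, with eigenvalues $\lambda_i$, and let $K_{ia}=R_{iaia}$ be the sectional curvatures. Since $(\dt\tg)_{ii}=-2\sum_aK_{ia}+E_{ii}$, equation \eqref{shi} gives
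\[
(\dt h-\mathcal Dh)_{ii}=2\sum_aK_{ia}\frac{\lambda_a-\lambda_i}{1+\lambda_a}-E_{ii}+O(|\nabla h|^2).
\]
We insert this into $\dt|h|^2=2\sum_i\lambda_i(\dt h)_{ii}-2\sum_i\lambda_i^2(\dt\tg)_{ii}$. The terms $K_{ia}\lambda_i^2$ cancel, leaving
\[
(\dt-\mathcal D)|h|^2\le-(2-C|h|)|\nabla h|^2+4\sum_{i\neq a}K_{ia}\lambda_i\lambda_a+C|\Rm||h|^3+C|E||h| .
\]
For $i\neq a$ we have $0\le|h|^2-2\lambda_i\lambda_a\le2|h|^2$. Hence, by (c),
\[
R|h|^2-2\sum_{i\ne a}K_{ia}\lambda_i\lambda_a=\sum_{i\ne a}K_{ia}\big(|h|^2-2\lambda_i\lambda_a\big)\geq-C\delta\mu|h|^2 ,
\]
and we arrive at
\begin{align}\label{hineq}
(\dt-\mathcal D)|h|^2\le-(2-C|h|)|\nabla h|^2+2R|h|^2+C\mu\big(|h|^3+\delta|h|\big).
\end{align}

Suppose that $|h|$ reaches $\eps u$ for the first time at $(x,t)$, so $t>s$. At this point $(\dt-\mathcal D)(|h|^2-\eps^2u^2)\geq0$ and $|\nabla h|\geq\big|\nabla|h|\big|=\eps|\nabla u|$. Dividing \eqref{hineq} by $\eps^2$ and using (b), we get, for small $\eps$,
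\[
(\dt-\mathcal D)u^2\le-2|\nabla u|^2+2Ru^2+C\mu(\eps+\delta/\eps).
\]
On the other hand, $|(\mathcal D-\Delta)u^2|\le C\eps\mu$ by (b), so (a) gives
\[
(\dt-\mathcal D)u^2\geq-2|\nabla u|^2+2Ru^2+2\mu/B-C\eps\mu .
\]
Therefore $1\le C(\eps+\delta(t)/\eps)$. Take $\eps$ with $2C\eps<1$ and $B\eps\le\eps_0$, and then $T_\eps$ with $\delta\le\eps^2$ on $(0,T_\eps]$. No such point exists with $t\le T_\eps$. So $|h|<\eps u\le\eps_0$ for as long as the solution exists in $[s,T_\eps]$, and by Lemma \ref{regularity} it exists on the whole interval.
\end{proof}

\subsection{A barrier on the expander}
For a constant $A>0$, define
\begin{align}\label{udef}
U(v)=1+v^{-1/2}+Ae^{-v},\qquad u=U(w/t),\qquad\mu=(tw)^{-1/2}.
\end{align}

\begin{lem}\label{barrier}
If $A$ is large, then on $(N\times\R,\gexp(t))$, for all $t>0$,
\[
1\le u\le C,\qquad(\dt-\Delta-R)u\geq\tfrac14\mu,\qquad|\Rm|+|\nabla u|^2+|\nabla^2u|\le C/w\le C\mu .
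\]
\end{lem}

\begin{proof}
Nothing depends on $l$, so we work on $N$. Let $P=\Delta+\nabla_{\nabla f}+R$ on $(N,g_N)$. By \eqref{soliton}, $P(F(f))=fF'+|\nabla f|^2F''+RF$ for any function $F$. Since $|\nabla f|^2\le f$ and $R\le C/f$,
\[
P(e^{-f})=-\tfrac n2e^{-f},\qquad P(1+f^{-1/2})\le-\tfrac12f^{-1/2}+Cf^{-1}.
\]
The last expression is at most $-\frac14f^{-1/2}$ outside a compact set. So for large $A$ we have $P(U(f))\le-\frac14f^{-1/2}$ everywhere. As $u=U(f)\circ\varphi_t$,
\[
(\dt-\Delta-R)u=-t^{-1}P(U(f))\circ\varphi_t\geq\tfrac14t^{-1}(w/t)^{-1/2}=\tfrac14\mu .
\]
The other bounds follow from \eqref{wbounds}, $w\geq t$, and $v|U'|+v^2|U''|\le C$ for $v\geq1$.
\end{proof}

Where $r\gg\sqrt t$, the gain $\mu$ is of order $1/(r\sqrt t)$, which is much larger than the curvature scale $1/r^2$. This is why the region away from the edge will need no separate argument.

\section{Coordinates along the edge}\label{tube}

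This section involves no flow on $Z$. Let $H$ be the compact Lie group $\operatorname{Isom}(X,g_X)$, acting on $N=C(X)$ and on $Y$, and let $H_0$ be its identity component.

\subsection{Symmetries of the expander}
After one turn around $\Gamma$, the link may come back transformed by an element outside $H_0$. The next lemma is needed only in that case. That symmetries of the link pass to the expander is often regarded as part of Deruelle's uniqueness theorem; see \cite{Lai}, and \cite[Section 6]{GS} for free actions. For completeness, we deduce what we need from Theorem \ref{deruelle} as stated.

\begin{lem}\label{symmetry}
Every component of $H$ contains an isometry of $(N,g_N)$.
\end{lem}

\begin{proof}
For $\gamma$ near $g_X$ with $\Rm(\gamma)\geq1$, identify its expander with $C(X)$ as in Section \ref{expander}. Let $S(\gamma)$ be the set of distance functions on $C(X)$ obtained in this way, with the topology of locally uniform convergence. By uniqueness, $S(\gamma)$ is a single orbit of $\operatorname{Isom}(\gamma)$, and $S(\alpha^*\gamma)=\alpha^*S(\gamma)$. We have to show that the $H$-orbit $S(g_X)$ is connected.

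If $\gamma_i\to\gamma$ smoothly, then any $d_i\in S(\gamma_i)$ subconverge to an element of $S(\gamma)$. Indeed, the expanders and their flows subconverge by Theorem \ref{deruelle}. Their curvatures are uniformly bounded, because $R$ is largest at $q_0$. By Hamilton's distortion estimate \cite[Lemma 8.33]{CLN}, distances at time $t$ are therefore within $C\sqrt t$ of the cone distances, uniformly in $i$. So the maps realising the convergence subconverge to an isometry of the limiting cones, which proves the assertion.

Using an $H$-invariant metric on the space of distance functions, choose $\eta$ so that the $\eta$-neighbourhoods of the finitely many components of $S(g_X)$ are disjoint. For $a<1$ close to $1$, the metric $ag_X$ has a convex $H$-invariant neighbourhood $\mathcal V$ on which $\Rm(\gamma)>1$ and $S(\gamma)$ lies in the union of these $\eta$-neighbourhoods.

Along a generic path in $\mathcal V$, every metric has trivial isometry group. To see this, note that $(R,\Delta R,\dots,\Delta^{2n}R)$ is a submersion on jets of metrics, as one checks by varying the conformal factor. By multijet transversality \cite[Theorem II.4.13]{GG}, it separates the points of $X$ for every metric on a generic path. At metrics with trivial isometry group, $S$ is single valued and hence continuous. Fix such a $\gamma\in\mathcal V$, with $S(\gamma)=\{d\}$, and let $\alpha\in H$. Approximating the segment from $\gamma$ to $\alpha^*\gamma$ by generic paths, we find that $d$ and $\alpha^*d$ lie in the same $\eta$-neighbourhood. So $H$ preserves one component of $S(g_X)$. As $H$ acts transitively, there is no other.
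\end{proof}

An element of $H$ which preserves $g_N$ commutes with $\varphi_t$, so it also preserves $g_N(t)$ and $w$.

\subsection{The tubular neighbourhood}
We now patch the charts together scale by scale, in the manner of Reifenberg.

\begin{lem}\label{tubelemma}
There are $L,r_1>0$ and $\alpha\in H$ preserving $g_N$ such that the following holds for $\tau(r,x,l)=(r,\alpha x,l+L)$. There is a diffeomorphism $\Phi$ from $\{r<r_1\}\subset Y/\langle\tau\rangle$ onto $O\setminus\Gamma$, where $O$ is a neighbourhood of $\Gamma$, such that, uniformly as $r\to0$,
\begin{align}\label{tubeest}
\sum_{j=0}^3r^j\big|(\nabla^G)^j(\Phi^*g_Z-G)\big|\to0,\qquad d_Z(\Phi,\Gamma)=(1+o(1))\,r .
\end{align}
\end{lem}

\begin{proof}
All errors below are uniform along $\Gamma$.

\emph{Step 1: the charts.} By \eqref{edge}, $\phi_p$ is Lipschitz near the origin, so it extends to the axis $\{r=0\}$. The axis is mapped into $\Gamma$, because $\Rm(g_X)\not\equiv1$ forces the curvature of $\phi_p^*g_Z$ to be unbounded there. A curve in $Z\setminus\Gamma$ can therefore leave $\phi_p(B_\rho)$ only through the image of $\{r^2+l^2=\rho^2\}$, and $d_Z$ is computed from such curves. It follows that, as $\rho\to0$, $\phi_p$ is a $(1+o(1))$-bi-Lipschitz embedding of the $\rho$-ball of $C(X)\times\R$, whose image contains the $\rho/2$-ball about $p$.

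In particular $\Gamma$ has finite length $L$. Let $c:\R\to\Gamma$ be an $L$-periodic parametrisation by arc length. A \emph{chart at $\lambda\in\R$} is a map
\[
\psi(r,x,l)=\phi_{c(\lambda)}\big(r,\beta x,\pm(l-\lambda)\big),\qquad\beta\in H,
\]
with the sign chosen to match the orientation of $c$. On the axis, $\psi(q_0,l)=c(l+o(|l-\lambda|))$.

\emph{Step 2: transition maps.} Let $\rho_k=2^{-k}L$, and let $\psi,\psi'$ be charts at $\lambda,\lambda'$ with $|\lambda-\lambda'|\le4\rho_k$. Rescale $\psi^{-1}\circ\psi'$ by $\rho_k^{-1}$ about $(q_0,\lambda)$. By Step 1, as $k\to\infty$, any sequence of such maps subconverges to a distance preserving map of $C(X)\times\R$ which fixes the axis pointwise. Such a map is an element of $H$. The convergence holds in $C^4_{loc}(Y)$, because \eqref{edge} and the transformation rule for Christoffel symbols bound the maps in $C^5_{loc}(Y)$.

We can thus choose $\beta_k(\psi,\psi')\in H$ from which the rescaled transition map differs by $o(1)$ in $C^4_{loc}(Y)$. Up to errors which tend to zero as $k\to\infty$,
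\[
\beta_{k+1}\approx\beta_k,\qquad\beta_k(\psi,\psi'')\approx\beta_k(\psi,\psi')\beta_k(\psi',\psi''),\qquad\beta_k(\psi,\psi'\circ\beta)\approx\beta_k(\psi,\psi')\beta .
\]

\emph{Step 3: aligning the charts.} For $k\geq k_0$, with $k_0$ large, we choose charts $\psi_{k,j}$ at $j\rho_k$ such that $\psi_{k,j+2^k}=\psi_{k,j}\circ\tau^{-1}$. It is enough to specify them for $0\le j<2^k$. Write $b_{k,j}=\beta_k(\psi_{k,j},\psi_{k,j+1})$ for these $j$.

For $k=k_0$, choose the charts one after another so that $b_{k_0,j}\in H_0$. For the last $j$, this condition prescribes the component of $\alpha$, and we take $\alpha$ from Lemma \ref{symmetry}.

Give $H$ a bi-invariant metric, and let $|b|$ be the distance from $b\in H_0$ to the identity. Given level $k$, let $m_j$ be the midpoint of a shortest geodesic from the identity to $b_{k,j}$. Put $\psi_{k+1,2j}=\psi_{k,j}$, and choose $\psi_{k+1,2j+1}$ with $\beta_k(\psi_{k,j},\psi_{k+1,2j+1})\approx m_j$. Then $b_{k+1,2j}\approx m_j$ and $b_{k+1,2j+1}\approx m_j^{-1}b_{k,j}$. These elements lie in $H_0$, and
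\[
\max_j|b_{k+1,j}|\le\tfrac12\max_j|b_{k,j}|+o(1).
\]
Hence $\max_j|b_{k,j}|\to0$. So the rescaled transition maps between nearby charts, of the same or of consecutive levels, tend to the identity in $C^4_{loc}(Y)$.

\emph{Step 4: patching.} If $F,F'$ are local diffeomorphisms with $F^{-1}\circ F'$ close to the identity, and $\theta$ is a cut-off function, we can pass from $F$ to $F'$ by
\[
y\mapsto F\Big(\exp_y\big(\theta(y)\exp_y^{-1}(F^{-1}F'(y))\big)\Big),
\]
where $\exp$ belongs to $G$. For large $k$, pass in this way from $\psi_{k,j}$ to $\psi_{k,j+1}$ over $j\rho_k\le l\le(j+1)\rho_k$, with a fixed cut-off function of $l/\rho_k-j$. This defines a map $\Phi_k$ on $\{\rho_k/4\le r\le4\rho_k\}$. Then pass from $\Phi_{k+1}$ to $\Phi_k$ over $\rho_{k+1}\le r\le\rho_k$, with a fixed cut-off function of $r/\rho_k$. We obtain a smooth $\tau$-invariant map $\Phi$, defined for small $r$, such that
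\begin{align}\label{nearid}
\psi_{k,j}^{-1}\circ\Phi,\ \text{rescaled by $\rho_k^{-1}$ about $(q_0,j\rho_k)$, tends to the identity in }C^4_{loc}(Y).
\end{align}

Together with \eqref{edge} and Step 1, this gives \eqref{tubeest} and $d_Z(\Phi(r,x,l),c(l))=(1+o(1))r$. If two points with small $r$ and $r'$ have the same image, then $r'=(1+o(1))r$, and $|l-l'|\le4r$ after applying a power of $\tau$. By \eqref{nearid} the two points then coincide. Finally, a point of $Z\setminus\Gamma$ close to $\Gamma$ has the form $\psi_{k,j}(y)$, with $k$ large and the rescaled $y$ in a fixed compact subset of $Y$. By \eqref{nearid} it lies in the image of $\Phi$.
\end{proof}

\section{The Ricci flow out of the singular space}\label{solution}

We use $\Phi$ as coordinates near $\Gamma$ and write $g_Z=G+e$ there. After rescaling $g_Z$, we may assume that $r_1=3$ and
\[
\sum_{j=0}^3r^j|(\nabla^G)^je|\le\omega(r),
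\]
where $\omega$ is nondecreasing, $\omega(r)\to0$ as $r\to0$, and $\omega(3)$ is as small as we like. Being Lipschitz, $\Phi$ extends continuously to the axis.

\subsection{The approximate solution}
The map $\tau$ acts on $N\times\R$ and preserves $\gexp(t)$ and $w$. Glue the tube $\{r<3\}\subset(N\times\R)/\langle\tau\rangle$ to $Z\setminus\Gamma$ by $\Phi$. The result is a closed manifold $M$, which is the disjoint union of $Z\setminus\Gamma$ and the circle $\Sigma=\{r=0\}$.

Fix a smooth $\xi:\R\to[0,1]$ with $\xi=1$ on $(-\infty,1]$ and $\xi=0$ on $[2,\infty)$. For $0<t\le\frac14$, define
\begin{align}\label{background}
\tg(t)=g_Z+\xi(r)\big(\gexp(t)-G\big)-\xi(r/\sqrt t)\,e,
\end{align}
with $\tg(t)=g_Z$ outside the tube. It equals $\gexp(t)$ on $\{r\le\sqrt t\}$, so it is smooth across $\Sigma$. It is positive definite by \eqref{tocone} and the smallness of $\omega$. On $M\setminus\Sigma$ it extends smoothly to $t=0$, with $\tg(0)=g_Z$.

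We extend $w$ to $M$ by replacing it with $\xi(r)w+1-\xi(r)$, and define $u$ and $\mu$ on $M$ by \eqref{udef}.

\begin{lem}\label{verify}
For small $T_0$, the hypotheses of Theorem \ref{comparison} hold for $\tg$, $u$ and $\mu$.
\end{lem}

\begin{proof}
On the compact set $M\setminus\{r<1\}$, both $\tg$ and $w>0$ are smooth up to $t=0$. There $\Rm$, $E$, $u$, $\nabla u$ and $\nabla^2u$ are bounded, while $\dt u=\frac12\mu+O(1)$ and $\mu\geq t^{-1/2}/C$. This gives (a)--(c).

On $\{r\le1\}$ we have $\tg=\gexp+e_t$, where $e_t=(1-\xi(r/\sqrt t))e$. The family $\gexp$ is a Ricci flow with $\sec\geq0$ and satisfies Lemma \ref{barrier}. The tensor $e_t$ is supported in $\{r\geq\sqrt t\}$, where $w$ is comparable to $r^2$, and
\[
\sum_{j=0}^3r^j|(\nabla^G)^je_t|+r^2|\dt e_t|\le C\omega(r).
\]
By \eqref{tocone} and Lemma \ref{barrier}, adding $e_t$ changes each of $\Rm$, $E$, $|\nabla u|^2$, $\nabla^2u$ and $(\dt-\Delta-R)u$ by at most
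\[
C\frac{\omega(r)}{r^2}\le C\,\omega(r)\frac{\sqrt t}{r}\,\mu\le C\big(\omega(t^{1/4})+t^{1/4}\big)\mu .
\]
For the last step, treat $r\le t^{1/4}$ and $r\geq t^{1/4}$ separately. The coefficient of $\mu$ tends to zero with $t$, so (a)--(c) hold here too.
\end{proof}

\subsection{The limit solution}
Let $\hg_s$ solve \eqref{RDT} with $\hg_s(s)=\tg(s)$. By Theorem \ref{comparison}, these solutions exist up to a time $T>0$ independent of $s$ and satisfy $|\hg_s-\tg|\le\eps_0$. By Lemma \ref{regularity}, along a sequence $s\searrow0$ they converge in $C^\infty_{loc}$ to a solution $\hg$ on $M\times(0,T]$. On compact subsets of $M\setminus\Sigma$ the estimates hold up to the initial time. So $\hg$ is smooth up to $t=0$ there, with $\hg(0)=g_Z$.

Since $\eps$ is arbitrary in Theorem \ref{comparison}, $h=\hg-\tg$ tends to zero uniformly on $M$ as $t\searrow0$. At scale $\sqrt t$, the flow $\gexp$ has bounded geometry, and $e_t$ and its time derivatives are bounded in $C^3$. So Lemma \ref{regularity} applies at every point of $M\times(0,T]$, at a fixed small multiple of this scale. Interpolating between its $C^{5/2}$ bound and the $C^0$ bound, we get
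\begin{align}\label{decay}
\sup_M\big(|h|+\sqrt t\,|\nabla h|+t|\nabla^2h|\big)\to0,\qquad\text{hence}\qquad\sup_M\big(\sqrt t\,|W|+t|\nabla W|\big)\to0
\end{align}
as $t\searrow0$.

Let $\Theta_t$ be the diffeomorphisms of $M$ with $\dt\Theta_t=-W\circ\Theta_t$ and $\Theta_T=\mathrm{id}$. Then
\[
g(t)=\Theta_t^*\hg(t),\qquad t\in(0,T],
\]
is a Ricci flow. Since $|\Rm(\tg)|\le B\mu\le B/t$, estimate \eqref{decay} proves (3).

The field $W$ is smooth up to $t=0$ on $M\setminus\Sigma=Z\setminus\Gamma$. For $z\in Z\setminus\Gamma$, let $\Psi(z)$ be the position at time $T$ of the integral curve of $-W$ which starts from $z$ at time $0$. As a flow map, $\Psi$ is a diffeomorphism onto an open set. Moreover $\Theta_t\circ\Psi$ is the flow from time $0$ to time $t$, so it tends to the identity in $C^\infty_{loc}$. Thus $\Psi^*g(t)=(\Theta_t\circ\Psi)^*\hg(t)\to g_Z$ in $C^\infty_{loc}$, which is (2).

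\subsection{Convergence to the initial metric space}
By \eqref{decay}, it suffices to prove (1) for the distance $d_t$ of $\tg(t)$. As $Z\setminus\Gamma$ is dense in both $M$ and $Z$, we only need $d_t\to d_Z$ uniformly on $Z\setminus\Gamma$.

Since $\gexp(t)\le G$, \eqref{background} gives $\tg(t)\le(1+o(1))g_Z$. Hence $d_t\le(1+o(1))d_Z$.

For the reverse inequality we collapse a thin tube onto $\Gamma$. Let $\sigma$ vanish on $[0,t^{1/4}]$ and map $[t^{1/4},t^{1/8}]$ affinely and increasingly onto $[0,t^{1/8}]$. Define a continuous map $\pi_t:M\to Z$ by $\pi_t(r,x,l)=\Phi(\sigma(r),x,l)$ on $\{r\le t^{1/8}\}$, and as the identity elsewhere. It increases lengths by a factor of at most $1+o(1)$ on each of three regions:
\begin{itemize}
\item on $\{r\le t^{1/4}\}$, it is the projection to the axis, and $\tg\geq(1-o(1))\gexp\geq(1-o(1))dl^2$;
\item on $\{t^{1/4}\le r\le t^{1/8}\}$, we have $\sigma\le r$, $\sigma'=1+o(1)$ and $\tg=(1+o(1))G$, while $g_Z=(1+o(1))G$ on the image;
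\item elsewhere, $\tg=(1+o(1))g_Z$.
\end{itemize}
Also $d_Z(\pi_t(z),z)\le2t^{1/4}$ for $z\in Z\setminus\Gamma$. Therefore $d_Z\le(1+o(1))d_t+4t^{1/4}$, and (1) follows.

\subsection{The tangent flow along the edge}
We first show that
\begin{align}\label{trapped}
r(\Theta_t(p))\le C\sqrt t\qquad\text{for all }p\notin\operatorname{Im}\Psi\text{ and all small }t .
\end{align}
On $M$ we have $w\geq t$, $|\dt w|\le C$, $|\nabla w|^2\le Cw$ and $|W|\le C/\sqrt t$. So the derivative of $t\mapsto\sqrt{w(\Theta_t(p),t)}$ is at most $C/\sqrt t$ in absolute value, and this function has a limit as $t\searrow0$. If the limit were positive, then by \eqref{wbounds} the curve $\Theta_t(p)$ would stay in a compact subset of $M\setminus\Sigma$ for small $t$. It would then extend to $t=0$, and $p$ would lie in $\operatorname{Im}\Psi$. So the limit is zero, and integration gives \eqref{trapped}.

Now let $t_k\searrow0$ and $p_k\notin\operatorname{Im}\Psi$. Lift $\Theta_{t_k}(p_k)$ to $(y_k,l_k)\in N\times\R$, and let $I_k$ be the map
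\[
(y,l)\mapsto\big(\varphi_{t_k}^{-1}(y),\,l_k+\sqrt{t_k}\,l\big)
\]
followed by the projection to the tube in $M$. On any compact subset of $N\times\R$ it is an embedding for large $k$, and $t_k^{-1}I_k^*\gexp(t_kt)=\gexp(t)$. By \eqref{background} and \eqref{decay},
\[
\hg_k(t):=t_k^{-1}I_k^*\hg(t_kt)\to\gexp(t)
\]
locally uniformly on $N\times\R\times(0,\infty)$. By \eqref{decay} again, the rescaled fields $-t_kI_k^*W(t_kt)$ tend to zero in $C^1_{loc}$. So their flows
\[
J_{k,t}=I_k^{-1}\circ\Theta_{t_kt}\circ\Theta_{t_k}^{-1}\circ I_k
\]
tend to the identity in $C^1_{loc}$. For the time-independent maps $F_k=\Theta_{t_k}^{-1}\circ I_k$ we conclude that
\begin{align}\label{limit}
t_k^{-1}F_k^*g(t_kt)=J_{k,t}^*\hg_k(t)\to\gexp(t)\qquad\text{locally uniformly}.
\end{align}

The points $z_k=F_k^{-1}(p_k)=(\varphi_{t_k}(y_k),0)$ stay in a compact set by \eqref{trapped}. For each fixed $t>0$, \eqref{trapped} also gives $r(J_{k,t}(z_k))\le C\sqrt t$ for large $k$. Hence $\limsup_k r(z_k)\le C\sqrt t$ for every $t>0$, that is, $z_k\to(q_0,0)$.

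It remains to see that the convergence is smooth. The rescaled flows satisfy $|\Rm|\le C_M/t$, and by \eqref{limit} they are noncollapsed at $(p_k,1)$. By Hamilton's compactness theorem \cite{Ha95}, every subsequence has a further subsequence converging smoothly to a complete pointed flow on $(0,\infty)$. Compose $F_k$ with the inverses of the maps realising this convergence. By \eqref{limit} and Arzel\`a--Ascoli, these compositions subconverge to a pointed map which is an isometry from $\gexp(t)$ to the limit flow for every $t$. So all subsequential limits equal $(N\times\R,\gexp(t),(q_0,0))$. This proves (4) and completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{CLL26}

\bibitem[BK]{BK} R.~Bamler and B.~Kleiner, \emph{Uniqueness and stability of Ricci flow through singularities}, Acta Math. \textbf{228} (2022).

\bibitem[CLL25]{CLL25} P.-Y.~Chan, Y.~Lai and M.-C.~Lee, \emph{Higher-dimensional flying wing steady Ricci solitons}, arXiv:2510.23005.

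\bibitem[CLL26]{CLL26} P.-Y.~Chan, L.~Lavoyer and M.-C.~Lee, \emph{Weak stability of Ricci flow with almost WPIC1 curvature}, arXiv:2611.16910.

\bibitem[CS]{CS} A.~Chau and O.~Schn\"urer, \emph{Stability of gradient K\"ahler--Ricci solitons}, Comm. Anal. Geom. \textbf{13} (2005).

\bibitem[Ch]{Ch} L.~Chen, \emph{Stability of asymptotically conical gradient K\"ahler--Ricci expanders}, arXiv:2510.06850.

\bibitem[CLN]{CLN} B.~Chow, P.~Lu and L.~Ni, \emph{Hamilton's Ricci flow}, Grad. Stud. Math. 77, Amer. Math. Soc., 2006.

\bibitem[CDS]{CDS} R.~Conlon, A.~Deruelle and S.~Sun, \emph{Classification results for expanding and shrinking gradient K\"ahler--Ricci solitons}, Geom. Topol. \textbf{28} (2024).

\bibitem[De15]{De15} A.~Deruelle, \emph{Stability of non compact steady and expanding gradient Ricci solitons}, Calc. Var. Partial Differential Equations \textbf{54} (2015).

\bibitem[De16]{De16} A.~Deruelle, \emph{Smoothing out positively curved metric cones by Ricci expanders}, Geom. Funct. Anal. \textbf{26} (2016). Numbering as in arXiv:1502.07921.

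\bibitem[DL]{DL} A.~Deruelle and T.~Lamm, \emph{Weak stability of Ricci expanders with positive curvature operator}, Math. Z. \textbf{286} (2017).

\bibitem[GS]{GS} P.~Gianniotis and F.~Schulze, \emph{Ricci flow from spaces with isolated conical singularities}, Geom. Topol. \textbf{22} (2018), 3925--3977.

\bibitem[GG]{GG} M.~Golubitsky and V.~Guillemin, \emph{Stable mappings and their singularities}, Grad. Texts in Math. 14, Springer, 1973.

\bibitem[Ha82]{Ha82} R.~Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982).

\bibitem[Ha95]{Ha95} R.~Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. \textbf{117} (1995).

\bibitem[KL]{KL} H.~Koch and T.~Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. \textbf{16} (2012).

\bibitem[Lai]{Lai} Y.~Lai, \emph{A family of 3D steady gradient solitons that are flying wings}, J. Differential Geom. \textbf{126} (2024).

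\bibitem[La]{La} L.~Lavoyer, \emph{Ricci flow from spaces with edge type conical singularities}, arXiv:2305.00344.

\bibitem[SSS]{SSS} O.~Schn\"urer, F.~Schulze and M.~Simon, \emph{Stability of Euclidean space under Ricci flow}, Comm. Anal. Geom. \textbf{16} (2008).

\bibitem[Shi]{Shi} W.-X.~Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. \textbf{30} (1989).

\bibitem[Si]{Si} M.~Simon, \emph{Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature}, Comm. Anal. Geom. \textbf{10} (2002).

\end{thebibliography}

\end{document}
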